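# THE INTEGRABLE SYSTEMS OF ABELIAN SOLITONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all families of smooth $k$-abelian solitons, $k\ge2$, that have a fixed quotient variety and form an algebraically completely integrable system. They are the components of the co-elliptic family of Donagi and Previato whose covers do not factor through a curve of genus at least two. On these we give the symplectic form and the KP Hamiltonians explicitly. The other components, which first occur in genus six, are not integrable. For $k\ge 2g/3+1$, an integrable family must be co-elliptic even if its quotient is allowed to vary.

The purpose of this paper is to decide which families of abelian solitons are integrable systems. A pointed curve of genus $g$ is a $k$-abelian soliton if its first $k$ KP flows are tangent to a $k$-dimensional abelian subvariety $P$ of its Jacobian. The case $k=1$ is the theory of elliptic solitons [K1, TV]. Donagi and Previato [DP] introduced the general notion and asked for the moduli. Their main theorem states that the co-elliptic solitons ($k=g-1$) over a fixed elliptic curve form, birationally, an algebraically completely integrable system (aci). They also ruled out several constructions with larger quotient by means of covers. Later, Krichever and Shiota [KS] proved that KP solutions whose $x$-flow lies in an abelian variety are algebro-geometric; see also [K2]. We know of no earlier classification of the integrable families.

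We turn the theorem of [DP] into a necessary and sufficient condition (Theorem 2.1). For a constant quotient, the classification covers every $k\ge2$ and every codimension. It also corrects [DP]: the genericity statement in Lemma 2.3 of that paper fails on certain components of the co-elliptic family, and those components carry no Lagrangian structure. We find all of them, and prove integrability of the rest by a direct construction (Theorem 2.2). For a varying quotient, we show that in each codimension $q\ge2$ integrable families can exist only in genus $g\le 3q+2$.

Several tools are borrowed. Our two-form is of the type studied by Krichever and Phong [KPh]. The obstruction to integrability is the cubic condition of Donagi and Markman [DM]. The dimension bounds use the adjoint forms of Collino and Pirola [CP], a rigidity argument in the manner of Arbarello and Cornalba [AC], and the secant pencils familiar from Green's $H^0$-lemma [G].

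## §1 Abelian solitons

All curves are smooth, connected and projective over $\mathbf C$, except for images of maps.

**1.1 Solitons and their families.** Let $X$ have genus $g$, and let $\zeta$ be a local parameter at $p\in X$. The $j$-th KP flow is the vector $U_j\in H^0(\omega_X)^*=T_0\,\mathrm{Jac}\,X$ that extracts the coefficient of $\zeta^{j-1}d\zeta$. Following [DP, 1.3.0], a *$k$-abelian soliton* is a triple $(X,p,P)$, where $P\subset\mathrm{Jac}\,X$ is an abelian subvariety of dimension $k$, $0<k<g$, and $U_1,\dots,U_k\in T_0P$.

Put $Q=\mathrm{Jac}\,X/P$ and $q=\dim Q=g-k$. The soliton is *co-elliptic* if $q=1$. Let $u:X\to Q$ be induced by the Abel map, with $u(p)=0$, and let $W=u^*H^0(\Omega^1_Q)$. Define
$$a=1+\min_{w\in W}\mathrm{ord}_p\,w .$$
Then $a$ is a Weierstrass gap at $p$, and the soliton condition says that $a\ge k+1$.

There is a decomposition $H^1(X,\mathbf C)=H_P\oplus H_Q$, orthogonal for the cup product $\langle\,,\rangle$, into the cohomologies of $P$ and $Q$. The space $W=H_Q^{1,0}$ is Lagrangian in $H_Q$. We identify $H^0(\Omega^1_P)$ with $V=H_P^{1,0}$.

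A *family* is a holomorphic family of such triples over a connected manifold $B$ whose map to $\mathcal M_{g,1}$ is generically an immersion. It has *constant quotient* if the period map of $Q$ is constant. It is *integrable* if $\dim B=k$ and, over some nonempty open subset of $B$, the total space of the varieties $P$ has a holomorphic symplectic form with Lagrangian fibres.

Any aci with the $P$ as Liouville tori gives an integrable family, even if it exists only birationally or after a finite base change. Our negative results use only this weak notion, and our positive ones are algebraic. We shrink $B$ freely, so that all ranks and discrete invariants are constant.

**1.2 The co-elliptic Hurwitz space.** Fix an elliptic curve $C$, an invariant form $dz$ on it, and integers $n\ge g\ge2$. Let $\mathcal H_{n,g}$ parametrize the degree $n$ covers $\pi:X\to C$ of genus $g$ with the following data:

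- a point $p$ over $0$ of ramification index $g$;
- simple ramification points $r_1,\dots,r_{g-1}$ over distinct nonzero points $z_1,\dots,z_{g-1}$;
- a choice of local parameter $\zeta$ at $p$ with $\zeta^g=z$.

Up to the finite choice of $\zeta$, which removes automorphisms, this is the generic part of the family in [DP, 1.4]. It is smooth, with local coordinates $z_j$. With $R=\sum r_j$ we have
$$\mathrm{div}(dz)=(g-1)p+R,$$
so $(X,p,\mathrm{Prym}\,\pi)$ is a co-elliptic soliton.

Call $\pi$ *composite* if $\pi=\pi'\circ\rho$, where $\rho:X\to X'$ has degree $m\ge2$ and $X'$ has genus $g'\ge2$. This depends only on the monodromy, so it is a property of a component of $\mathcal H_{n,g}$.

**1.2.1 Lemma.** *If $\pi$ is composite, then $\pi'$ is ramified only at $\rho(p)$, and $g=m(2g'-1)$. The space $\mathcal H_{n,g}$ always has a non-composite component. It has a composite one if and only if $n$ and $g$ have a common divisor $m\ge2$ with $g/m$ odd and at least $3$.*

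**Proof.** Each fibre of $\pi$ contains at most one ramification point. Hence a ramification point of $\pi'$ has a single preimage in $X$, of index at least $2m\ge4$ for $\pi$. That preimage must be $p$. By the Hurwitz formula $\pi'$ has index $2g'-1$ at $\rho(p)$, so $g=m(2g'-1)$.

For the converse we use Husemoller's theorem [Hu]: over a curve of positive genus, all branch data with even total ramification are realized by connected covers. Take $\pi'$ of degree $n/m$ with a single ramification point, of index $g/m$, over $0$. Take $\rho$ of degree $m$, totally ramified over that point, with $g-1$ further simple branch points in general position. Then $\pi'\circ\rho$ lies in $\mathcal H_{n,g}$.

Finally, send the two handle generators of the punctured torus to $(1\,2\cdots n)$ and the identity, and the loop around $z_j$ to $(j\ \ j+1)$. The loop around $0$ then goes to a $g$-cycle. The monodromy group is $S_n$, so this cover has no intermediate curve. QED

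The first composite example has $n=g=6$. It is a double cover of a genus two curve that is a totally ramified triple cover of $C$.

**1.3 Variation of periods.** Let $\nabla$ be the Gauss–Manin connection. For $\xi\in T_bB$ and holomorphic forms $w,w'$ on $X=X_b$, extend $w$ to the nearby fibres and set
$$\xi(w,w')=\langle\nabla_\xi w,w'\rangle .$$
This is the derivative of the period map. Up to a constant, it is the pairing of the Kodaira–Spencer class of $\xi$ with the quadratic differential $ww'$.

Forms in $W$ are always extended inside $W$. If $w\in W$ and $\xi(w,W)=0$, then $\nabla_\xi w\in W$. We can then correct the extension so that $\nabla_\xi w=0$, and we call the result *stationary*.

**1.3.1 Lemma.** *Suppose that a family is integrable and that $H_P=H_1\oplus H_2$ is an orthogonal sum of variations of Hodge structure, with $H_2\ne0$. Then the period map of $H_1$ is nowhere an immersion on the open set carrying the symplectic form.*

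**Proof.** Contraction with the symplectic form gives an isomorphism $T_bB\to V$, written $\xi\mapsto v_\xi$. Since the form is closed, the one-form $\xi\mapsto\int_\gamma v_\xi$ is closed for every flat cycle $\gamma$. So $\nabla_\xi v_{\xi'}=\nabla_{\xi'}v_\xi$ for commuting vector fields, and
$$\xi(v_{\xi'},v)=\xi'(v_\xi,v)\qquad(v\in V).$$
This is the cubic condition of [DM]. Choose $\xi\ne0$ with $v_\xi\in H_2$. The right side vanishes for all $\xi'$ and all $v\in H_1^{1,0}$. Hence $\xi$ is in the kernel of the period map of $H_1$. QED

## §2 Integrable systems

**2.1 Theorem.** *Let $B$ be a family of $k$-abelian solitons of genus $g$, with $k\ge2$.*

*(1) If the quotient is constant, then $B$ is integrable if and only if $q=1$ and $B$ is, near its general point, an open subset of a non-composite component of some $\mathcal H_{n,g}$.*

*(2) If $k\ge 2g/3+1$, that is, $k\ge2q+3$, and $B$ is integrable, then $q=1$. Here the quotient may vary.*

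Part (1) rests on the next two results.

**2.2 Theorem.** *For a component $B$ of $\mathcal H_{n,g}$ the following are equivalent.*

*(a) $B$ is integrable.*

*(b) The general member satisfies $h^0(gp)=1$.*

*(c) $B$ is not composite.*

*Assume these hold. Wherever $h^0(gp)=1$, there is a unique function $f$ on $X$, regular away from $p$, of the form*
$$f=\zeta^{-g-1}+H_1\zeta^{1-g}+H_2\zeta^{2-g}+\dots+H_{g-1}\zeta^{-1}+O(\zeta).$$
*The form $df\wedge dz$ induces a closed algebraic two-form on the family of Prym varieties. It is symplectic exactly where $df(r_j)\ne0$ for all $j$, and this set is nonempty and Zariski open. The result is an aci in which the KP flow $U_i$, $i\le g-1$, has Hamiltonian $gH_i$, up to sign.*

**2.3 Theorem.** *A family with constant quotient of dimension $q\ge2$ has dimension at most $\max(1,\,k-2q+2)$. If its dimension is at least $2$, it consists of branched covers of one fixed curve in $Q$.*

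We prove Theorem 2.2 in §2.1. In §2.2 we bound the moduli of solitons for which $u$ is birational onto its image, leaving one technical point to the appendix. In §2.3 we treat the other solitons as covers and complete the proofs.

### §2.1 The co-elliptic systems

Write $\partial_j$ for the derivative with respect to $z_j$, taken at fixed $z$. Suppose that a function $f$ on the universal curve has poles only along $p$. The parameter $\zeta$ does not depend on $z_j$, so $\partial_j$ does not raise the pole order at $p$. Near $r_j$ put $y=\sqrt{z-z_j}$ and $f=f_0+f_1y+\cdots$. Then
$$\partial_jf=-\frac{f_1}{2y}+\text{regular terms},\tag{1}$$
and $\partial_jf$ has no other poles.

**Proof of Theorem 2.2.**

*(a) implies (c).* Suppose that $B$ is composite. By Lemma 1.2.1, the cover $X'\to C$ is branched only over $0$, so it is locally constant on $B$. Now
$$H_P=H^1(\mathrm{Prym}\,\rho)\oplus H^1(\mathrm{Prym}\,\pi'),$$
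and the second summand is nonzero.

If $B$ were integrable, Lemma 1.3.1 would give a disc in $B$ along which $H^1(\mathrm{Prym}\,\rho)$ is constant. Since $H^1(X')$ is constant too, Torelli's theorem would make $X$ constant along this disc. But maps from a fixed curve to $C$ are rigid up to translation, and $p$ is a zero of $dz$ lying over $0$. So $\pi$ would be constant, a contradiction.

*(c) implies (b).* The form $dz$ shows that $g$ is a gap at $p$. Hence
$$h^0(gp)=h^0((g-1)p)=h^0(R).$$
Suppose that this number is at least $2$ for the general member. As $R$ is reduced, some $r_j$ is not a base point of $|R|$. Riemann–Roch gives
$$h^0((g-1)p+r_j)=1+h^0(R-r_j)=h^0((g-1)p).$$

Therefore $\partial_j$ preserves $H^0((g-1)p)$. Along a disc on which only $z_j$ varies, this space has a basis $f_1,\dots,f_l$ annihilated by $\partial_j$. The image of $(\pi,f_1,\dots,f_l)$ is then a fixed curve. Let $X'$ be its smooth projective model.

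The cover $X'\to C$ is constant while $\pi$ is not, so $X\to X'$ has degree at least $2$. If $X'$ had genus one, it would be étale over $C$, and $X\to X'$ would have index $g$ at $p$. A nonconstant $f_i$ would then have a pole of order at least $g$, which is false. So $\pi$ is composite.

*(b) implies (a), and the remaining assertions.* Work on the open set where $h^0(gp)=1$. There is a function with a pole of order exactly $g+1$ at $p$ and no other pole. Normalize its leading coefficient to $1$ and its constant term to $0$, and write
$$f=\zeta^{-g-1}+\sum_{i\ge0}H_i\zeta^{i-g}.$$
The residue theorem for $f\,dz$ gives $H_0=0$.

On the universal curve consider the closed two-form $\Omega=df\wedge dz$. Near $p$,
$$\Omega=g\sum_{i\ge1}\zeta^{i-1}\,dH_i\wedge d\zeta ,\tag{2}$$
so $\Omega$ is regular everywhere. The sum of its $g$ pullbacks to the $g$-fold fibre product descends to the relative symmetric product. The latter is proper and birational over the relative Jacobian, so we obtain a regular closed two-form $\sigma$ there.

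The form $\sigma$ vanishes on the fibres. Its contraction with $\xi\in T_bB$ is the invariant form corresponding to
$$v_\xi=(\partial_\xi f)\,dz\in H^0(\omega_X).$$
Restrict $\sigma$ to the Prym varieties. It is nondegenerate exactly where $\xi\mapsto v_\xi$ is an isomorphism onto $H^0(\Omega_P^1)=H^0(\omega_X)/\mathbf C\,dz$.

Since $h^0(\omega_X(-R))=h^0((g-1)p)=1$, evaluation at the points $r_i$ identifies this quotient with $\omega_X|_R$. By (1), the form $v_{\partial_j}$ vanishes at $r_i$ for $i\ne j$, and its value at $r_j$ is $-df(r_j)$. This proves the criterion for nondegeneracy.

Suppose that $df(r_j)$ vanished identically for some $j$. Then $\partial_jf$ would lie in $H^0((g-1)p)=\mathbf C$, and would be zero by our normalization. The image of $(\pi,f)$ would thus be constant as $z_j$ varies.

However, $(\pi,f)$ is birational onto its image. Indeed, $p$ is the only pole of $f$, so the degree equals the local degree at $p$, which divides both $g$ and $g+1$. Hence $\pi$ would be constant, a contradiction.

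Finally, (2) gives $U_i(v_\xi)=g\,dH_i(\xi)$. This says that $U_i$ is, up to sign, the Hamiltonian vector field of $gH_i$. QED

### §2.2 Solitons birational to their image

Assume that $q\ge2$. The system $W$ defines the Gauss map of $u$. Let $\Gamma$ be the normalization of its image in $\mathbf P^{q-1}$. Let $\phi:X\to\Gamma$ be the induced map, $\delta$ its degree, and $L$ the hyperplane bundle on $\Gamma$. Then
$$\deg L\ge q-1,\qquad \delta\deg L\le 2g-1-a\le k+2q-2. \tag{3}$$
Put $\varepsilon=1$ if $a=k+1$, and $\varepsilon=0$ if $a\ge k+2$.

**2.4 Proposition.** *Suppose that $q\ge2$ and that $u$ is birational onto its image for general $b\in B$.*

*(i) At a general $b$, the space $T_0=\{\xi:\xi(W,W)=0\}$ has dimension at most $\varepsilon$. Consequently $\dim B\le 2\deg L+1+\varepsilon$.*

*(ii) If $q=2$ or $\delta=1$, then $\dim B\le2q-1+\varepsilon$.*

*(iii) If $k\ge2q+3$, then $\dim B<k$.*

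**Proof.** Fix a general $b$.

*Step 1: adjoint forms.* For $w\in W$ let $x_w=\int_pw$, a multivalued function on the total space. Given $\xi\in T_bB$, lift it locally along $X$, tangent to the section $p$. Let $\dot x_w$ be the derivative of $x_w$ along the lift.

Changing the lift adds to $\dot x_w$ the contraction $w(\theta)$ with a local vector field $\theta$ on $X$. Changing the branch adds a period of $\nabla_\xi w$. So for stationary $w,w'$, the expression
$$\alpha(w,w')=\dot x_w\,w'-\dot x_{w'}\,w$$
is a global holomorphic form, linear in $\xi$. It vanishes at the common zeros of $w$ and $w'$. Since $x_w$ vanishes to order at least $a$ along the section, so does $\dot x_w$ at $p$. Hence $\alpha(w,w')$ vanishes at $p$ to order at least $2a-1$.

We claim that *if $\xi\in T_0$ and all $\alpha(w,w')$ vanish, then $\xi=0$.* Near $b$ such vectors form a subbundle of the tangent bundle. If it is nonzero, take an integral disc of a nonvanishing section.

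Over this disc $Q$ is constant. The map from the total space to $Q$ has rank one, because all the forms $dx_w\wedge dx_{w'}$ vanish. Its image is therefore a fixed curve. By birationality $X$ is the normalization of this curve, and $p$ lies in the finite set over $0$. So $(X,p)$ is constant along the disc, contrary to the definition of a family.

*Step 2: a secant pencil.* Choose general points $s_1,\dots,s_{q-2}$ of $X$, and let $D_i$ be the fibre of $\phi$ through $s_i$. The forms in $W$ vanishing at all the $s_i$ make up a pencil $\langle w,w'\rangle$, and we may take $\mathrm{ord}_p\,w=a-1$. Complete this to a basis of $W$ by forms $w_i$ that vanish at $s_j$ for $j\ne i$.

By the general position theorem [ACGH, Ch. III], a general hyperplane section of the Gauss image is reduced and any $q-1$ of its points are independent. So the base divisor of the pencil is that of $W$ plus $\sum D_i$.

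Let
$$T'=\{\xi:\xi(w,W)=\xi(w',W)=0\}.$$
By symmetry of $\xi$, its codimension is at most $2q-1$. For $\xi\in T'$ take $w,w'$ stationary. Then
$$\alpha(w,w')\in H^0\Big(\omega_X\big(-(2a-1)p-\sum s_i\big)\Big).$$
Clifford's theorem gives $h^0(\omega_X(-(2a-1)p))\le\max(0,g-a)$. As the $s_i$ are general, the displayed space has dimension at most $\max(0,k+2-a)=\varepsilon$. So
$$T''=\{\xi\in T':\alpha(w,w')=0\}$$
has codimension at most $\varepsilon$ in $T'$.

For $\xi\in T''$ put $\theta=\dot x_w/w=\dot x_{w'}/w'$. This is a local meromorphic vector field whose poles are bounded by the base divisor of the pencil. The function
$$\psi_i=\dot x_{w_i}-w_i(\theta)$$
is independent of the lift. It has poles bounded by $D_i$, and its additive periods are those of $\nabla_\xi w_i\in H_Q$. Its branch at $p$ vanishes to order at least $a$.

*Step 3: proof of (i).* Let $\xi\in T_0\cap T''$, and take the $w_i$ stationary as well. Then $\psi_i\in H^0(D_i-ap)$.

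This space is zero. Indeed, the $D_i$ occur only for $q\ge3$, and then (3) gives $\delta\le2+k/2$, whence $\delta\le k+1\le a$. A nonzero section would therefore have divisor $ap-D_i$, which is impossible because $a$ is a gap.

Thus $\dot x_{w''}=w''(\theta)$ for every $w''\in W$. All adjoint forms vanish, and $\xi=0$ by Step 1. Since $T_0\subset T'$, we get $\dim T_0\le\varepsilon$.

The value $\xi(w,w')$ depends only on the product $ww'$. Hence
$$\dim B\le\dim(W\cdot W)+\varepsilon\le h^0(L^2)+\varepsilon\le2\deg L+1+\varepsilon .$$
For $q=2$ we have $\dim(W\cdot W)=3$, which proves that case of (ii).

*Step 4: proof of (ii).* Forms in $N=H^0(\omega_X(ap))$ have no residue, so they have cohomology classes. Let $N_P\subset N$ consist of those whose class is in $H_P$. We use the reciprocity law
$$\langle[d\psi],[\eta]\rangle=\pm2\pi i\sum\mathrm{Res}\,\psi\eta$$
for differentials $d\psi,\eta$ of the second kind. Taking $\psi=x_w$ shows that $N$ is orthogonal to $W$. Since $W$ is Lagrangian in $H_Q$, it follows that
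$$N=W\oplus N_P.$$

Consider the condition

$(*)$ *the restriction $N_P\to\omega_X|_D$ is surjective for a general fibre $D$ of $\phi$.*

Assume $(*)$, and let $\xi\in T''$. For $\eta\in N_P$ we have $\langle[d\psi_i],[\eta]\rangle=0$, and $\psi_i\eta$ has no residue at $p$. So
$$\sum_{r\in D_i}\mathrm{Res}_r\,\psi_i\eta=0.$$
By $(*)$, the function $\psi_i$ has no poles. Then $\nabla_\xi w_i=[d\psi_i]$ has type $(1,0)$, so $\xi\in T_0$. Step 3 gives $\xi=0$.

Hence $(*)$ implies $T''=0$ and $\dim B\le2q-1+\varepsilon$. For $\delta=1$, condition $(*)$ holds because $0\ne V\subset N_P$.

*Step 5: proof of (iii).* If $\delta\ge4$, then (i) and (3) give $\dim B\le k/2+q+1<k$. If $\delta\le3$, then $(*)$ holds, by Step 4 for $\delta=1$ and by Lemma A.1 for $\delta=2,3$. So $\dim B\le2q<k$. QED

### §2.3 Covers, and the end of the proof

Still assume $q\ge2$, and suppose now that $u$ has degree $d\ge2$ onto its image. Let $Y$ be the normalization of the image, of genus $h\ge q$. Let $\rho:X\to Y$ be the induced cover, $y=\rho(p)$, and $e$ the ramification index at $p$.

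The space $W$ is pulled back from $Y$. Defining $a_Y$ at $y$ as in 1.1, we have $a=ea_Y$. Clifford's theorem for $\omega_Y(-(a_Y-1)y)$ gives
$$c:=2h-2q+1-a_Y\ge0 .$$

After shrinking $B$, the pairs $(Y,y)$ vary in a smooth family with $s$ moduli. For fixed $(Y,y)$, a cover is locally determined by its branch points other than $y$. Therefore
$$\dim B\le s+\beta,\qquad \beta:=2g-2-d(2h-2)-(e-1)\ge0 .$$
Substituting $2h-1=a_Y+2q-2+c$ and using $ea_Y\ge k+1$, we obtain
$$\beta\le k-(e-1)(2q-2)-ec-(d-e)(2h-2). \tag{4}$$

**2.5 Lemma.** *We have $e\ge2$, $h>q$ and $a_Y\ge h-q+2$. If the quotient is constant, then $s=0$. In general $s\le2q-1+2\lfloor c/2\rfloor$.*

**Proof.** Since $d\ge2$, we have $g\ge2h-1$. If $e=1$, then $a_Y\ge g-q+1\ge2h-q$, which contradicts $c\ge0$.

From $\beta\ge0$ and $d\ge e$ we get $2g-1\ge e(2h-1)$. Hence
$$2ea_Y\ge2g-2q+2\ge e(2h-1)-(2q-3).$$
As $e\ge2$, this gives $2(h-a_Y)\le q-1$. Since $h-a_Y$ is an integer, it is at most $q-2$. Together with $c\ge0$ this forces $h>q$.

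Let $P_Y$ be the identity component of the kernel of $\mathrm{Jac}\,Y\to Q$. We have shown that $(Y,y,P_Y)$ is an $(h-q)$-abelian soliton with $\varepsilon=0$. It is birational to its image, so Proposition 2.4 applies to it. For a constant quotient, part (i) gives $s=0$.

In general, if the Gauss map of $Y$ has degree one, part (ii) gives $s\le2q-1$. Otherwise (3) bounds the degree of its hyperplane bundle by
$$(2h-1-a_Y)/2=q-1+c/2,$$
and part (i) gives the stated bound. QED

**Proof of Theorem 2.3.** If $u$ is birational onto its image, then $\dim B\le1$ by Proposition 2.4(i). Otherwise $(Y,y)$ is constant by Lemma 2.5, and so is its map to $Q$. Then (4) gives $\dim B\le\beta\le k-2q+2$. QED

**Proof of Theorem 2.1.** (1) If $q\ge2$, Theorem 2.3 gives $\dim B<k$, so $B$ is not integrable.

If $q=1$, then $u$ is a cover of the fixed elliptic curve $Q$, of index $a\ge g$ at $p$. It has at most $2g-1-a\le g-1$ branch points other than $0$. So $\dim B=g-1$ forces $a=g$ and $g-1$ distinct simple branch points, moving independently. Thus $B$ is locally open in some $\mathcal H_{n,g}$, and Theorem 2.2 applies.

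(2) Suppose that $q\ge2$, $k\ge2q+3$ and $B$ is integrable. By Proposition 2.4(iii), $u$ is not birational onto its image. Lemma 2.5 and (4) give
$$k\le s+\beta\le k+1-(e-2)(2q-2)-\big(ec-2\lfloor c/2\rfloor\big)-(d-e)(2h-2).$$
Each of the three subtracted terms is either zero or at least $2$. So all three vanish: $d=e=2$ and $c=0$. Then $s\le2q-1$ and $\beta\ge k-2q+1\ge4$. The double cover $\rho$ has $\beta+1$ branch points, an even number, hence at least six.

Let $\Lambda$ be the line bundle defining $\rho$, so that $\deg\Lambda\ge3$. The anti-invariant holomorphic forms on $X$ are $H^0(\omega_Y\otimes\Lambda)$. The invariant quadratic differentials are $H^0(\omega_Y^2\otimes\Lambda^2)$. Since $\deg(\omega_Y\otimes\Lambda)\ge2h+1$, the theorem of Castelnuovo and Mumford [Mu] says that
$$\mathrm{Sym}^2H^0(\omega_Y\otimes\Lambda)\to H^0(\omega_Y^2\otimes\Lambda^2)$$
is surjective.

The Kodaira–Spencer classes of our family are invariant under the involution, and $p$ is one of its fixed points. It follows that the period map of $\mathrm{Prym}\,\rho$ is generically an immersion on $B$. But
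$$H_P=H^1(\mathrm{Prym}\,\rho)\oplus H^1(P_Y),$$
and $\dim P_Y=h-q>0$. This contradicts Lemma 1.3.1. QED

**Remarks. (1)** By Lemma 1.2.1 and Theorem 2.2, the conclusion of [DP, Theorem 2.1] holds on every component exactly when $n$ and $g$ have no common divisor $m\ge2$ with $g/m$ odd and at least $3$. This includes $g\le5$, $g$ prime, $g$ a power of $2$, and $\gcd(n,g)=1$.

**(2)** The cubic anticipated in the closing remarks of [DP, §2] can now be written down. Rauch's formula says that $\partial_j(v,v')$ is a constant multiple of $\mathrm{Res}_{r_j}(vv'/dz)$. With the values of $v_{\partial_j}$ found in §2.1, the cubic is a constant multiple of
$$\sum_{j=1}^{g-1}\mathrm{Res}_{r_j}\!\Big(\frac{(df)^2}{dz}\Big)\,dz_j^{\,3}.$$

**(3)** Large families with $q\ge2$ do exist. Let $(Y,y)$ be a smooth hyperelliptic elliptic soliton of genus three with $y$ a Weierstrass point, such as the spectral curve of $\partial^2-12\wp$ for a general lattice [TV]. Here $q=2$ and $a_Y=3$. Take covers of degree $e\ge2$, totally ramified over $y$, with $e+1$ further simple branch points. They have $g=3e+1$ and $a=3e$. They are therefore $(3e-1)$-abelian solitons with constant quotient, depending on $e+1$ parameters. For $e=2$ they attain the bound of Theorem 2.3.

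**(4)** For a varying quotient two cases are not decided here: the range $k\le2q+2$, and co-elliptic families whose elliptic curve moves. We have also not considered singular spectral curves.

## Appendix

We verify condition $(*)$ for Gauss maps of small degree. The notation is that of §2.2.

**A.1 Lemma.** *If $\delta\in\{2,3\}$ and $k\ge2q+2$, then $(*)$ holds.*

**Proof.** Put $M=\omega_X(ap)$. Every fibre $D$ of $\phi$ has degree $\delta<a$, so $H^1(M(-D))=0$. Hence $\phi_*M$ is generated by its global sections $N=W\oplus N_P$. The subsheaf generated by $W$ is $L$. Let $\mathcal E$ be the subsheaf generated by $N_P$.

Suppose that $(*)$ fails. Then $\mathcal E$ has rank less than $\delta$, and so
$$\phi_*M=L\oplus\mathcal E.$$
It follows that $H^0(L)=W$ and $H^1(L)=0$. If $\gamma$ is the genus of $\Gamma$, then $\deg L=q-1+\gamma$. The bundle $A=L\otimes\omega_\Gamma^{-1}$ thus has degree $q+1-\gamma$.

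By duality for $\phi$, the projection $\phi_*M\to L$ has the form $\eta\mapsto\mathrm{Tr}(\tau\eta)$ for a nonzero section
$$\tau\in H^0\big(\phi^*A(-ap)\big).$$
Therefore $\delta(q+1-\gamma)\ge a\ge2q+3$, which excludes $\delta=2$.

Let $\delta=3$, and view $\tau$ as a section of $\phi^*A$. If $\tau=\phi^*\tau_0$, the projection is $\tau_0\cdot\mathrm{Tr}$. The trace would then be nonzero on $L\subset\phi_*\omega_X$. This gives a nonzero map $L\to\omega_\Gamma$, contrary to $H^1(L)=0$.

So $\tau$ is not a pullback. Since $3$ is prime, $\tau$ maps $X$ birationally onto a three-sheeted spectral curve in the total space of $A$. The arithmetic genus $p_a$ of that curve satisfies [BNR]
$$2p_a-2=3(2\gamma-2)+6\deg A=6q .$$
Thus $g\le3q+1$, that is, $k\le2q+1$, a contradiction. QED
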